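\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Branching rate and cutoff in the non-conservative Olami-Feder-Christensen model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of the branching rate $\sigma$ have been taken to show that the
Olami-Feder-Christensen model reaches $\sigma=1$ only when it is conservative
($\alpha=1/4$), and that otherwise it resembles its subcritical random neighbor
version. We examine both statements analytically. For $0.185\le\alpha\le0.1875$,
on an open $L\times L$ square with two extra sites at each corner, we prove that
an open set of initial conditions gives $\sigma=1-4/(L^2+4)$ at all times.
Conservation is therefore not necessary for $\sigma\to1$. On the ordinary square,
for every $0<\alpha<1/4$ and every initial condition, we prove that events recorded
with a finite time resolution, however fine, can have a finite cutoff only if the
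mean toppling energy tends to the threshold as $L\to\infty$.

PACS number(s): 05.65.+b, 45.70.Ht, 05.45.Xt
\end{abstract}

Whether a dissipative system can organize itself into a critical state is an old
question in the theory of self-organized criticality (SOC). In the sandpile of
Bak, Tang and Wiesenfeld \cite{BTW}, a grain can leave only through the border,
and this forces the avalanches to grow with the lattice. Once something is lost
at every relaxation, no such constraint exists. Since faults and most other
avalanching systems are dissipative, much of the physical interest of SOC depends
on the answer.

The usual testing ground is the earthquake model of Olami, Feder and Christensen
(OFC) \cite{OFC}, which is conservative when its coupling $\alpha$ equals $1/4$.
De Carvalho and Prado \cite{CP} measured its branching rate $\sigma$ on open
lattices of side $L$ and drew two conclusions. The first is that $\sigma\to1$ as
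$L\to\infty$ only if $\alpha=1/4$. The second is that the dissipative model is at
most `almost critical' \cite{KP}, with the same qualitative behavior as its random
neighbor version (R-OFC), whose avalanches have a finite cutoff \cite{ROFC}.

Here we prove one theorem about each conclusion. The first gives stable stationary
states with $1-\sigma$ of order $L^{-2}$, although at least a quarter of the energy
is lost at every toppling. The OFC rules and the open boundary condition are
unchanged, and the lattice differs from the square by eight sites. The second
holds on the square itself, for all $0<\alpha<1/4$ and all initial conditions. It
shows that, at any finite time resolution, a finite cutoff is incompatible with
topplings that exceed the threshold by a finite mean amount. The R-OFC avalanches
have both of these properties.

The work that followed reference \cite{CP} has been mainly numerical, and it is
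divided. The conclusions were contested by Christensen et al.\ \cite{comment} and
supported by the extrapolations of Miller and Boulter \cite{MB}. Lise and Paczuski
\cite{LP} found a universal power law for the avalanche sizes. Drossel and Wissel
\cite{drossel,WD2} argued that almost all avalanches have size one when
$L\to\infty$, and that simulations are affected by sites lifted to the threshold
within rounding error. Recently Duplat et al.\ \cite{duplat} observed rare
avalanches spanning a dissipative lattice with $L=256$. Permanent system-wide
avalanches have been seen in simulations with non-uniform thresholds or couplings
\cite{disorder}. We know of no earlier proof that they can persist under the
uniform rules on arbitrarily large two-dimensional open lattices, and of no
earlier rigorous restriction on the cutoff.

We now fix the definitions. Each site $x$ of a finite set
$\Lambda\subset\mathbb Z^2$ has an energy $F_x$, initially in $[0,1)$. All energies
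grow at unit rate in the time $t$ until one of them reaches $1$. An avalanche then
takes place at fixed $t$, in parallel steps called generations. In one step, all
sites with $F_x\ge1$ topple. They are reset to zero, and then each of their
neighbors in $\Lambda$ receives a pulse $\alpha E$, where $E\ge1$ is the energy
that the toppling site had. Pulses sent outside $\Lambda$ are lost. We call $E-1$
the overshoot of the toppling, and write
\[
T=1-4\alpha>0 .
\]
Each toppling dissipates at least $T$, so there are finitely many topplings in a
finite time. The branching rate is the mean number of descendants of a toppling,
each descendant being counted once. It equals the fraction of topplings that are
caused by other topplings. When every avalanche starts from one site, it is related
to the mean avalanche size by \cite{weights}
\begin{equation}
\sigma=1-1/\langle s\rangle . \label{sigma}
\end{equation}

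Both proofs use the solution of the energy balance equation
\begin{equation}
g_x=1+\alpha\sum_{y\sim x}g_y , \label{g}
\end{equation}
where the sum is over the neighbors of $x$ in $\Lambda$. If $A$ is the adjacency
matrix of $\Lambda$, then $(I-\alpha A)^{-1}=\sum_j\alpha^jA^j$ has non-negative
entries, and its row sums are the $g_x$. Thus $g_x$ is the generating function of
the walks on $\Lambda$ that start at $x$, and $g_x\le1/T$.

Our first result concerns the following lattice. Let $Q=\{1,\dots,L\}^2$. Attach
the sites $(0,1)$ and $(1,0)$ to the corner $(1,1)$, do the same at the other three
corners, and call the result $\Lambda_L$. Each of the eight extra sites has a
corner as its only neighbor, and obeys the same rules as all other sites.

\medskip
\noindent\textbf{Theorem 1.} \emph{There is a constant $\rho>0$ with the following
property. For $0.185\le\alpha\le0.1875$ and every even $L\ge12$, the OFC model on
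$\Lambda_L$ has a periodic orbit through a configuration $F^*$ such that, for every
initial condition with $\max_x|F_x-F^*_x|<\rho$, every avalanche has exactly
$L^2/4+1$ topplings. Each of these trajectories converges exponentially to a
periodic orbit, and has}
\[
\sigma=1-\frac{4}{L^2+4}.
\]

To prove it, we construct the orbit, check the inequalities that it requires, and
then show that it is stable. By symmetry $g$ has the same value $g_c$ at the four
corners. Set $P=1/g_c$. Cut $Q$ into four equal blocks $Q_1,\dots,Q_4$, with $Q_i$
containing the corner $c_i$. The parents of a site of $Q_i$ are its neighbors in
$Q_i$ that are closer to $c_i$. Apart from the corners, a site on the border of $Q$
has one parent and an interior site has two. In both cases it has exactly two
other neighbors.

Consider the following schedule of rounds $k\in\mathbb Z$. In round $k$, the corner
$c_i$ starts an avalanche at the time
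\[
t_i(k)=(k-1)P+(2i-1)P/8 .
\]
Each $x\in Q_i$ topples once, in the generation equal to its lattice distance from
$c_i$, with energy $E_x=Pg_x$. In particular, the corner topples with energy $1$.
One of the two extra sites at $c_i$ topples in generation one, with energy
$2P+2\alpha$, and the two take turns in successive rounds. We define the energy of
a site at any moment as the drive and the pulses that it has collected since its
last scheduled toppling.

These energies are consistent with the scheduled ones. Between two of its
topplings, a site of $Q$ that is not a corner collects $P$ and one pulse from each
neighbor, which adds up to $Pg_x$ by (\ref{g}). An extra site collects
$2P+2\alpha$. A corner collects $P$, a pulse from each of its two neighbors in $Q$,
and the pulse $\alpha(2P+2\alpha)$ from one extra site. An extra site has
$g=1+\alpha g_c$, so $2P+2\alpha$ is the sum of $Pg$ over the two extra sites. By
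(\ref{g}), the total at the corner is $Pg_c=1$.

The schedule is an OFC trajectory if, in addition, every site becomes unstable
exactly when it is scheduled to topple. A corner receives all its pulses during its
own avalanche, and reaches $1$ through the drive at the right time. Any other site
of $Q$ receives the pulses of its parents in a single step. Before that step its
energy is at most $P+2\alpha P/T=P(1-2\alpha)/T$. An extra site has at most
$2P+\alpha$ before its last pulse. It is therefore sufficient that
\begin{equation}
g_c>\frac{1-2\alpha}{1-4\alpha},\qquad
\frac{2}{1-\alpha}<g_c<\frac{2}{1-2\alpha},\qquad
g_x>g_c , \label{cond}
\end{equation}
the last for all $x\in Q$ other than the corners. We verify these inequalities with
margins that do not depend on $L$ or $\alpha$.

Write $g_c=\sum_jb_j\alpha^j$, where $b_j$ counts the $j$-step walks on $\Lambda_L$
that start at a corner. For $j\le10$ and $L\ge12$ these walks do not feel the
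opposite sides. In an infinite quadrant without extra sites, the generating
functions of all walks from the corner, and of those that end there, are \cite{guy}
\[
a=\sum_j\binom{j}{\lfloor j/2\rfloor}\binom{j+1}{\lfloor (j+1)/2\rfloor}\alpha^j ,
\qquad q=\sum_jC_jC_{j+1}\alpha^{2j},
\]
where the $C_j$ are the Catalan numbers. Cutting a walk at its visits to the extra
sites shows that $b_0,\dots,b_{10}$ are the first coefficients of
$(a+2\alpha q)/(1-2\alpha^2q)$. They are listed in Table 1. Let
$B(\alpha)=\sum_{j\le10}b_j\alpha^j$. Since $b_{j+1}\le4b_j$ and $4\alpha/T\le3$,
\begin{equation}
B(\alpha)\le g_c\le\bar B(\alpha)\equiv B(\alpha)+3b_{10}\alpha^{10}. \label{bounds}
\end{equation}
The table gives $\bar B(0.185)<2.4769$ and $\bar B(0.1875)<2.5244$.

\begin{table}
\begin{center}
\begin{tabular}{|c|r|c|c|}\hline
$j$ & $b_j$ & $b_j\,(0.185)^j$ & $b_j\,(0.1875)^j$ \\ \hline
0 & 1 & 1.000000 & 1.000000 \\ \hline
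1 & 4 & 0.740000 & 0.750000 \\ \hline
2 & 8 & 0.273800 & 0.281250 \\ \hline
3 & 30 & 0.189949 & 0.197754 \\ \hline
4 & 80 & 0.093708 & 0.098877 \\ \hline
5 & 296 & 0.064143 & 0.068596 \\ \hline
6 & 912 & 0.036562 & 0.039628 \\ \hline
7 & 3382 & 0.025083 & 0.027554 \\ \hline
8 & 11264 & 0.015455 & 0.017207 \\ \hline
9 & 42036 & 0.010670 & 0.012040 \\ \hline
10 & 146496 & 0.006879 & 0.007868 \\ \hline
\multicolumn{2}{|c|}{$B$} & 2.456249 & 2.500773 \\ \hline
\end{tabular}
\caption{}
\end{center}
\end{table}

For the first condition in (\ref{cond}), note that
\[
\frac1\alpha\left(g_c-\frac{1-2\alpha}{1-4\alpha}\right)
=2-\sum_{j\ge2}\left(\frac{4^j}{2}-b_j\right)\alpha^{j-1}.
\]
Because $b_2=8$, all terms of the sum are non-negative, and the right-hand side
decreases with $\alpha$. At $\alpha=0.1875$ the bracket on the left exceeds
$2.50077-2.5$. It therefore exceeds $0.0007$ on the whole interval. For the second
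condition, $(1-\alpha)B$ is increasing on the interval, since $B'\ge4$ and
$B<2.51$. Hence $(1-\alpha)g_c\ge0.815\,B(0.185)>2.001$. On the other side,
$(1-2\alpha)g_c<0.63\times2.53<1.6$.

For the third condition we compare $g$ with a function $u$ on $Q$, equal to $g_c$
on the border and to $v=(1+2\alpha g_c)/(1-2\alpha)$ in the interior. We have
$v-g_c=(1-Tg_c)/(1-2\alpha)>0.5$. An interior site has at most two neighbors on the
border, so $1+\alpha\sum_{y\sim x}u_y\ge v=u_x$ there. At a border site that is not
a corner,
\[
1+\alpha\sum_{y\sim x}u_y-u_x=\kappa\equiv\frac{\Delta\,(m-g_c)}{1-2\alpha},
\qquad \Delta=1-4\alpha+2\alpha^2,\quad m=\frac{1-\alpha}{\Delta}.
\]
Now $m(0.185)>2.4813$, and $m'=1/\Delta+2/\Delta^2>21$ on the interval. The convex
function $\bar B$ lies below its chord, so $g_c<2.4769+19\,(\alpha-0.185)$. Thus
$m-g_c>0.004$ and, as $\Delta>0.32$, $\kappa>0.002$. The difference $g-u$ vanishes
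at the corners and satisfies $(g-u)_x\ge\alpha\sum_{y\sim x}(g-u)_y$ elsewhere in
$Q$. Since $4\alpha<1$, it cannot have a negative minimum. So $g\ge u$, and
inserting this in (\ref{g}) gives $g_x>g_c+0.002$ at every site of $Q$ other than
the corners. This proves (\ref{cond}), and the orbit exists. We take $F^*$ to be its
configuration at $t=0$. All energies then lie in $[P/8,1-P/8]$.

We turn to stability. Change each initial energy by at most $\rho$, and suppose for
the moment that the order of the topplings is unchanged. Let $e_x(k)$ be the change
in the toppling energy of $x\in Q$ in round $k$, and $\pi_i(k)$ the change in
$t_i(k)-t_i(k-1)$. Both vanish for $k\le0$, and $e=0$ at the corners. The energy
balances above become
\begin{align}
e_x(k)&=\pi_i(k)+\alpha\sum_{y\prec x}e_y(k)+\alpha\sum_{y\succ x}e_y(k-1),
\quad x\in Q_i\setminus\{c_i\}, \label{lin1}\\
\pi_i(k)&=-\alpha\left[S_i(k-1)+\pi_i(k-1)+\pi_i(k-2)\right]. \label{lin2}
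\end{align}
Here $y\prec x$ and $y\succ x$ denote the neighbors that topple before and after $x$
within a round, and $S_i$ is the sum of $e$ over the two neighbors of $c_i$ in $Q$.
The last two terms of (\ref{lin2}) come from the extra site. The initial
perturbation adds source terms of size at most $\rho$ for $k\le3$, which we do not
display. These equations determine $e$ and $\pi$ recursively.

The feedback in (\ref{lin2}) is too strong to be bounded term by term, so we follow
it back for two rounds. Take $c_i=(1,1)$, drop the index $i$, and set
\[
R=e_{31}+e_{13}+2e_{22},\qquad \tilde R=e_{41}+e_{14}+3e_{32}+3e_{23}.
\]
Equation (\ref{lin1}) gives
\begin{align*}
S(k)&=2\pi(k)+\alpha R(k-1),\\
R(k)&=4\pi(k)+3\alpha S(k)+\alpha\tilde R(k-1)\\
&=(4+6\alpha)\pi(k)+3\alpha^2R(k-1)+\alpha\tilde R(k-1).
\end{align*}
Substitution in (\ref{lin2}) yields
\[
\pi(k)=-\beta_1\pi(k-1)-\beta_2\pi(k-2)+\zeta(k),
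\]
with $\beta_1=3\alpha$, $\beta_2=\alpha+4\alpha^2+6\alpha^3$ and
$|\zeta(k)|\le(8\alpha^3+12\alpha^4)\max_x|e_x(k-3)|$. Using this relation once
more to eliminate $\pi(k-1)$,
\begin{equation}
\pi(k)=(\beta_1^2-\beta_2)\pi(k-2)+\beta_1\beta_2\pi(k-3)+\zeta(k)-\beta_1\zeta(k-1).
\label{lin3}
\end{equation}
On our interval $|\beta_1^2-\beta_2|=\alpha(1-2\alpha)(1-3\alpha)<0.053$,
$\beta_1\beta_2<0.207$ and $(1+\beta_1)(8\alpha^3+12\alpha^4)<0.106$.

Let $\lambda=0.99$, and let $\|f\|$ be the maximum of $\lambda^{-k}|f(k)|$ over all
sites or blocks and all $k\le k_0$. We write $C$ for numerical constants. From
(\ref{lin1}), $\|e\|\le\|\pi\|+(4\alpha/\lambda)\|e\|+C\rho$, so that
$\|e\|\le4.125\,\|\pi\|+C\rho$. Then (\ref{lin3}) gives
\[
\|\pi\|\le\lambda^{-4}\left(0.26\,\|\pi\|+0.106\,\|e\|\right)+C\rho
\le0.73\,\|\pi\|+C\rho .
\]
As $k_0$ is arbitrary, $|e_x(k)|$ and $|\pi_i(k)|$ are at most $C\rho\lambda^k$.
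Summing over $k$, no avalanche time moves by more than $C\rho$. For a small enough
$\rho$, independent of $L$ and $\alpha$, the four avalanches keep their order. The
energies just before and just after each triggering step also stay on the correct
sides of the threshold, by the margins found in (\ref{cond}). By induction on the
steps, the solution of (\ref{lin1}) and (\ref{lin2}) is the true trajectory. It
converges exponentially to the periodic orbit with its four avalanche times slightly
shifted. Every avalanche consists of one block and one extra site, and
(\ref{sigma}) completes the proof of Theorem 1.

For $L=400$ this gives $\langle s\rangle=40\,001$. The value measured in reference
\cite{CP} for the conservative model of the same size is $39\,839\pm68$. The
branching rate would hardly distinguish the two.

We now return to the ordinary square, $\Lambda=Q$, and consider the cutoff. Suppose
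that the activity is recorded with a time resolution $\varepsilon>0$. For each
window $[j\varepsilon,(j+1)\varepsilon)$, divide the sites that topple in it into
connected clusters. An \emph{event} is the set of topplings of one cluster in that
window, and its area is the number of its sites. An event thus consists of one
avalanche, or of several that touch and are less than $\varepsilon$ apart in time.
Let $\Phi(r)$ be the fraction of all topplings that belong to events of area at
least $r$, and let $w=\langle E-1\rangle$ be the mean overshoot per toppling. These
are long-time averages at fixed $L$, taken along any sequence of times for which
they converge.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $0<\alpha<1/4$, $\varepsilon>0$ and
$K=\lceil4\alpha/\varepsilon\rceil+1$. For every $L$, every initial condition and
every integer $r\ge1$,}
\begin{equation}
\Phi(r)\ge\frac{T^2}{8\alpha K^2\,r}\left(w-\frac{4Kr}{TL}\right). \label{tail}
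\end{equation}
\emph{Moreover, for any sequence of trajectories with $L\to\infty$,}
\begin{equation}
\text{\emph{either}}\quad w\to0\qquad\text{\emph{or}}\qquad
\lim_{r\to\infty}\,\limsup_{L\to\infty}\,\Phi(r)>0 . \label{dich}
\end{equation}

If $w$ stays away from zero, (\ref{tail}) bounds the tail from below by a power law
up to areas of order $L$. By (\ref{dich}), a finite fraction of all topplings then
belongs to events whose area diverges with $L$, at least along a subsequence.

The proof shows that overshoot makes a site wait, and that waiting can only be
inherited from the border. Because of the drive, every site topples by the time
$1$, and never waits longer than $1$ between two topplings. Call a toppling
\emph{late} if it occurs after the time $1$ and more than $T$ after the previous
toppling of the same site.

Up to a time $t\ge1$, let the site $x$ have $N_x$ topplings, $M_x$ of them late,
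with total overshoot $W_x$. The energy that it has released is $U_x=N_x+W_x$. From
$F(t)=F(0)+t\mathbf 1-(I-\alpha A)U$ we get
\begin{equation}
N_x+W_x\le(t+1)\,g_x\le(t+1)/T . \label{U}
\end{equation}
Next, cut $[0,t]$ at the topplings of $x$, beginning with its last one in $[0,1]$.
The first and the last pieces have length at most $1$. Any other piece has length
at most $T$, or at most $1=T+4\alpha$ if it ends in a late toppling. So
$t\le2+TN_x+4\alpha M_x$, and with (\ref{U}),
\begin{equation}
TW_x\le4\alpha M_x+3 . \label{sumrule}
\end{equation}
Let $\ell_D$ be the fraction of all topplings that are late and occur at distance at
least $D$ from the border. At most $4DL$ sites are closer to the border than $D$,
each of them has $W_x\le(t+1)/T$, and the total number of topplings is at least
$L^2\lfloor t\rfloor$. Summing (\ref{sumrule}) over the remaining sites, we obtain
\begin{equation}
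\ell_D\ge\frac{T}{4\alpha}\left(w-\frac{4D}{TL}\right). \label{late}
\end{equation}

Now consider a late toppling at the time $\tau$, at a site $x$ with four neighbors.
Let the previous toppling of $x$ occur at the time $\tau'$ and at the step $\nu$,
the steps of all avalanches being numbered consecutively. Suppose that all four
neighbors toppled at steps $\ge\nu$ and at times before $\tau$. Then, before any
toppling at the time $\tau$, we would have $F_x\ge\tau-\tau'+4\alpha>1$, which the
drive does not allow. Hence $x$ has a neighbor whose last toppling before the time
$\tau$ occurred at a step strictly smaller than $\nu$. The next toppling of this
neighbor occurs at a time $\ge\tau$. It is also late, and its waiting interval
contains that of $x$.

Repeating the argument gives a chain of late topplings at adjacent sites
$x=x_0,x_1,\dots$, at times $\tau=\tau_0\le\tau_1\le\cdots$, with nested waiting
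intervals. The last topplings of these sites before $\tau$ occur at strictly
decreasing steps, so the sites are distinct. The chain must therefore end, and it
can end only at the border. All its times satisfy
$\tau_j\le\tau'+1<\tau+4\alpha$, so they fall in at most $K$ windows. As the times
are ordered, the chain splits into at most $K$ runs of consecutive members, each run
being contained in one event. We fix one such chain for every late toppling.

A given toppling is among the first $D$ members of at most $2D^2/T$ chains. Indeed,
such a chain starts at one of fewer than $2D^2$ sites. Its first waiting interval is
longer than $T$ and lies inside a given interval of length at most $1$, which leaves
fewer than $1/T$ choices for each site.

To prove (\ref{tail}), take $D=Kr$. A chain that starts at distance at least $D$
from the border has at least $D$ members. Among the first $D$, at least $r$ lie in
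one run, and hence in an event of area at least $r$. Counting the pairs formed by a
chain and such a member gives $r\ell_D\le(2D^2/T)\,\Phi(r)$. Chains that extend past
the final time $t$ do not affect the long-time averages. Together with
(\ref{late}), this is (\ref{tail}).

To prove (\ref{dich}), take positive integers $r_1,\dots,r_K$, and set $D_0=0$ and
$D_j=r_1+\dots+r_j$. In a chain with at least $D_K$ members, there is a first $j$
for which the $j$th run has at least $r_j$ members. This run begins among the first
$D_{j-1}+1$ members of the chain. Therefore
\begin{equation}
\ell_{D_K}\le\frac2T\sum_{j=1}^K(D_{j-1}+1)^2\,\Phi(r_j). \label{multi}
\end{equation}
Suppose that the double limit in (\ref{dich}) is zero. The factor multiplying
$\Phi(r_j)$ depends only on $r_1,\dots,r_{j-1}$. We can thus choose
$r_1,\dots,r_K$ one after the other so that the upper limit of the right-hand side
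of (\ref{multi}), as $L\to\infty$, is as small as we wish. Since $D_K$ does not
depend on $L$, (\ref{late}) then gives $w\to0$. This proves Theorem 2.

The consequence for the branching rate is the following. Let $\sigma_\eta$ count
only the descendants that are lifted at least $\eta>0$ above the threshold. Clearly
$\sigma_\eta\le w/\eta$. If the events have a finite cutoff for even one
$\varepsilon>0$, then $\sigma_\eta\to0$ for every $\eta>0$. A non-zero limit of
$\sigma$ could then come only from sites that reach the threshold with a vanishing
margin.

The same argument applies to periodic boundary conditions. There is no border, so
there are no late topplings, and (\ref{sumrule}) gives $W_x\le3/T$ for all time.
Hence $w=\sigma_\eta=0$. If $t_x(n)$ is the time of the $n$th toppling of $x$, then
$t_x(n)-nT$ is eventually non-increasing, and by (\ref{U}) it is at least $-1$, so
it converges. The toppling times on a torus therefore become asymptotically
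periodic, with period $1-4\alpha$, for every $\alpha<1/4$ and every initial
condition. This behavior is familiar from simulations \cite{drossel,torus,MT}.

Several earlier ideas enter these proofs. That a slow site can lock a faster one was
shown for two oscillators by Socolar, Grinstein and Jayaprakash \cite{torus} and by
Middleton and Tang \cite{MT}. In Theorem 1 the corner is the slow site, and the two
extra sites, toppling in turn, bring its period into the range in which a whole
block can follow it. Linearization at a fixed toppling order, and neutral shifts
between blocks, were used in one dimension by Wissel and Drossel \cite{WD1}. The
construction of the chains adapts Dhar's argument on forbidden subconfigurations
\cite{dhar}. Convergence to periodic motion was proved by Herz and Hopfield
\cite{HH} for related models with pulses of fixed size.

The closest earlier work is that of Bottani and Delamotte \cite{BD}. From the energy
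balance they estimated that stable locking to the border requires $\alpha<0.21$, and
they argued that on the square it does not occur above $\alpha\approx0.18$ either.
Theorem 1 respects their estimate, and shows that eight extra sites make such locking
possible above $0.18$. Assuming a power law, with all large avalanches starting at
the border, they also argued that the bulk is dominated either by very large
avalanches or by single topplings. Theorem 2 establishes an alternative of this kind
without those assumptions. Its case $w\to0$ is the one expected from references
\cite{drossel,WD2}.

The results have limits that should be stated. The states of Theorem 1 are
synchronized and have no power law, so they also show that $\sigma\to1$ does not
imply scale invariance. They attract an open set of initial conditions, but we have
not shown that a random initial condition is likely to reach them, and the
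construction needs the extra sites. Theorem 2 holds for every $\varepsilon>0$, but
we have not proved it for single avalanches, since successive members of a chain may
belong to different avalanches very close in time. The limit of $\sigma$ on the
ordinary square with random initial conditions remains undetermined.

To summarize, we have proved that the uniform OFC rules with open boundaries can
sustain $\sigma=1-O(L^{-2})$ in stable states far from the conservative point. The
statement that $\sigma\to1$ requires conservation is therefore false as a general
property of these rules, and can hold only under restrictions on the shape of the
lattice or on the initial condition. We have also proved that on the ordinary square,
at every level of dissipation, either the mean overshoot vanishes in the
thermodynamic limit or the events seen at any finite resolution have no cutoff.

\newpage
{\Large \textbf{TABLE CAPTION}}

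\textbf{Table 1:} Numbers $b_j$ of $j$-step walks that start at a corner of
$\Lambda_L$, for $L\ge12$, and their contributions to $g_c$ at the two ends of the
interval of Theorem 1. The $b_j$ are exact. The other entries are rounded to six
decimals.

\begin{thebibliography}{99}
\bibitem{weights} Reference \cite{CP} gives a different weight to the descendants of
border sites. In the states of Theorem 1 these sites account for a fraction $O(1/L)$
of the topplings, so $\sigma\to1$ with that convention as well.
\end{thebibliography}

\end{document}
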